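\documentclass[prl,amsmath,amssymb]{revtex4}
\usepackage{bm}

\newcommand{\av}[1]{\langle#1\rangle}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\ind}{\bm{1}}

\begin{document}

\title{Optimal bounds on stochastic pumping at any speed from the Fisher information of the driven counterpart}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Nakagawa expressed the transfer of an adiabatic pump as a line integral of an off-diagonal Fisher information of a driven counterpart.
For Markov jump processes with $N$ states, we put this expression in a form that is exact at any speed, and we find the maximum of its kernel over all barrier protocols for every equilibrium distribution.
It follows that the optimal transfer per period of a weakly modulated pump is $2^{N-4}\ell$, where $\ell$ is the length of the energy protocol, whereas adiabatic operation gives at most $(N-1)\ell/4$.
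At arbitrary amplitude we obtain a rate-independent bound that is optimal up to a factor $64/27$, and for flashing pumps the exact optimum $2^{N-1}-1$ per stroke.
On a ring, finite speed never beats the best adiabatic protocol, but attaching one side state to each site already permits an exponential gain.
\end{abstract}

\maketitle

A system in contact with an equilibrium environment can carry a directed current if its energies and barriers are varied periodically.
For slow operation the transfer per period is geometric \cite{Parrondo,SN}.
Nakagawa showed that it is the line integral of an off-diagonal component of the Fisher information matrix, computed from the nonequilibrium steady state (NESS) of a driven counterpart of the pump \cite{Nakagawa}.
The use of this connection to understand pumping was left there as a future problem.

At finite speed, exact expressions for the current and conditions for its absence are known \cite{RHJ,CS,HJ}, as are exact fluctuation--response relations \cite{AE}.
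Shortcuts to adiabaticity recover the adiabatic transfer in a finite time \cite{Funo,TFHH}.
The available upper bounds involve the transition rates \cite{TU} or the entropy production \cite{DS}.
These results do not tell us how much a given modulation of the energies can pump when the barriers and the speed are free to choose, or whether the adiabatic value can be substantially exceeded.

In this paper, we answer these questions for finite networks.
We extend the expression of Ref.~\cite{Nakagawa} to any speed and then maximize its kernel exactly.
In the adiabatic limit the kernel is at most linear in the number of states.
At finite speed its maximum doubles with each additional state.
To our knowledge, the resulting bounds are the first for general networks that hold at any speed and contain no kinetic quantity.

\section{Setup}

We consider $N\ge2$ states connected by finitely many links $e$.
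Two states may be joined by several links.
Energies are measured in units of $k_\mathrm{B}T$.
The rate of a jump from $x$ along $e$ is $b_e(t)e^{v_x(t)}$, where $v_x$ is the energy of the state and $-\log b_e$ is the height of the barrier.
A link is \emph{closed} when $b_e=0$ and \emph{open} otherwise.
Every process satisfying detailed balance at each instant has this form.

The protocol $\bm\alpha(t)=(v(t),b(t))$ has period $\tau$.
The energies are continuous and piecewise $C^1$, and the $b_e$ are piecewise continuous.
We assume that the links which are open during some part of the period connect all the states.
The evolution matrix over one period is then irreducible with a positive diagonal.
Hence every distribution converges exponentially to a unique, strictly positive periodic state.
This state depends continuously on $b$ in the $L^1$ norm, so closed links and sudden switching are only a convenience: smooth positive $b_e$ approach the same values.

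We write $\pi_x=e^{-v_x}/Z$ for the instantaneous equilibrium distribution, $\av{\cdot}_\eq$ for its average, and $\psi^\eq=-\log\pi$.
For a set $B$ of states, $\ind_B$ is its indicator, $B^c$ its complement, and $\pi(B)$ its probability.
Given a solution $p$ of the master equation, we call $u_x=p_x/\pi_x$ the \emph{level} of $x$.
The flux from $x$ to $y$ along $e$ is
\begin{equation}
j_e=\frac{b_e}{Z}\,(u_x-u_y),
\label{e:flux}
\end{equation}
so probability always flows from a higher level to a lower one.

We measure the size of the energy modulation by
\begin{equation}
\ell=\int_0^\tau dt\,\osc\dot v(t),
\qquad
\osc f:=\max_x f_x-\min_x f_x .
\end{equation}
This length does not depend on the barriers or on the speed.

\section{Pumping current and the driven counterpart}

A jump from $x$ to $y$ along $e$ transfers a fixed amount $d^e_{xy}=-d^e_{yx}$, normalized so that $|d^e_{xy}|\le1$.
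The mean current is $J=\sum_e d^e_{xy}j_e$, with each link counted once.
The total pumping $Q=\int_0^\tau dt\,J$ is evaluated in the periodic state.

Two cases will recur.
A \emph{single-link current} has $d=1$ on one oriented link and $d=0$ on all the others.
In the \emph{doubled network}, every pair of states is joined by two links with opposite weights $d=\pm1$, so that $J$ is the difference between the fluxes in two channels.

Following Ref.~\cite{Nakagawa}, we define the driven counterpart by multiplying the rate of each jump by $e^{\varepsilon d^e_{xy}/2}$.
Let $R^\varepsilon$ be its rate matrix.
We run the counterpart under the reversed protocol, with time $s=\tau-t$, and weight each path by $e^{-W}$, where $W$ is the work done by changing the energies.
The weighted distribution obeys \cite{HS}
\begin{equation}
\frac{dr_x}{ds}=(R^\varepsilon r)_x-\frac{dv_x}{ds}\,r_x .
\label{e:FK}
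\end{equation}
By the Perron--Frobenius theorem, Eq.~\eqref{e:FK} has a positive solution, unique up to a factor, that reproduces itself up to a factor after one period.
We set
\begin{equation}
\rho^\varepsilon_t=\frac{r(\tau-t)}{\sum_x r_x(\tau-t)},
\qquad
\psi^\varepsilon_t=-\log\rho^\varepsilon_t,
\qquad
\phi_t=\partial_\varepsilon\psi^\varepsilon_t\big|_{\varepsilon=0}.
\end{equation}
At $\varepsilon=0$ we have $\rho^0_t=\pi(t)$.
If only the barriers vary, then $W=0$ and $\rho^\varepsilon_t$ is the ordinary periodic state of the counterpart.
If nothing varies, it is the NESS.

\section{Main results}

The derivations of all the results are given in the Appendix.

\subsection{The expression for total pumping at any speed}

For every protocol,
\begin{equation}
Q=\int_0^\tau dt\,\av{\dot\psi^\eq\,\phi_t}_\eq
=\oint d\bm\alpha\cdot
\Bigl\langle\nabla_{\bm\alpha}\psi^\eq\;\partial_\varepsilon\psi^\varepsilon_t\big|_{\varepsilon=0}\Bigr\rangle_\eq .
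\label{e:pump}
\end{equation}
Replacing $\rho^\varepsilon_t$ by the NESS at the instantaneous parameters gives the adiabatic formula of Ref.~\cite{Nakagawa}.
Equation~\eqref{e:pump} is a time-resolved form of the exponential work relation in the same paper, and it follows from standard Feynman--Kac arguments.
Our main results concern the size of its kernel.

Let the energies be fixed and the barrier protocol be arbitrary.
The Fisher information between the driving $\varepsilon$ and a shift of the energies in a direction $f$ is
\begin{equation}
I_t(f):=\av{f\phi_t}_\eq
=-\partial_\varepsilon\sum_x f_x\rho^\varepsilon_t(x)\Big|_{\varepsilon=0}.
\end{equation}
For a weak modulation $v(t)=v^0+\eta\,w(t)$ with $\eta>0$ and $w$ periodic, Eq.~\eqref{e:pump} gives
\begin{equation}
Q=\eta\int_0^\tau dt\,I_t(\dot w)+O(\eta^2).
\label{e:weak}
\end{equation}
This is an instance of reciprocity under periodic driving \cite{BSS,PV}.
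When $\osc\dot w$ is not identically zero, we call $g=\lim_{\eta\to0}Q/\ell$ the \emph{gain} of the pump.

For comparison, we first record the bounds for constant barriers:
\begin{equation}
|I(\ind_B)|\le
\begin{cases}
(N-1)\,\pi(B)\pi(B^c) & \text{for any current},\\
\pi(B)\pi(B^c) & \text{for a single-link current}.
\end{cases}
\label{e:static}
\end{equation}
They are of a known type \cite{OGH,OH}.
Inserted in the adiabatic formula, they give $|Q|\le(N-1)\ell/4$ and $|Q|\le\ell/4$, respectively.

\subsection{The maximum of the Fisher information}

Label the states so that $\pi_1\ge\pi_2\ge\dots\ge\pi_N$, and define
\begin{equation}
\Pi_x=\sum_{y\ge x}\pi_y,\qquad
q_x=\frac{\pi_x}{\Pi_x},\qquad
a_x=\prod_{y=x+1}^{N-1}(1+q_y),\qquad
\kappa_x=\frac{a_x}{\Pi_x}.
\end{equation}
Here $a_x$ is defined for $0\le x\le N-1$, with $a_{N-1}=1$, and $\kappa_x$ for $1\le x\le N-1$.
We introduce the seminorm
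\begin{equation}
\calF(f)=\sum_{x<y}\kappa_x\,\pi_x\pi_y\,|f_x-f_y| ,
\end{equation}
which depends only on the equilibrium distribution.

For every network, current, barrier protocol and time $t$, and for every $f$,
\begin{equation}
|I_t(f)|\le\calF(f).
\label{e:upper}
\end{equation}
On the doubled network, for every $\pi$ and every set $B$,
\begin{equation}
\sup_{\text{barrier protocols}} I_t(\ind_B)=\calF(\ind_B).
\label{e:sharp}
\end{equation}
Thus $\calF(\ind_B)$ is the largest Fisher information compatible with a given equilibrium distribution.
Equivalently, it is the largest susceptibility of the probability of $B$ to the driving $\varepsilon$.

Optimizing over $\pi$ as well, we obtain
\begin{equation}
\sup_{\pi,B}\calF(\ind_B)=2^{N-4},
\qquad
\sup g=2^{N-4},
\label{e:gain}
\end{equation}
where the second supremum runs over all weakly modulated pumps with $N$ states.
This equals the adiabatic bound $(N-1)/4$ for $N=2$ and $3$, and exceeds it for every $N\ge4$.

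\subsection{Pumping at arbitrary amplitude}

When the energies vary strongly, the system can be far from equilibrium and Eq.~\eqref{e:weak} no longer applies.
Nevertheless, every protocol on every network satisfies
\begin{equation}
|Q|\le\frac{8}{27}\,\bigl(2^{N-1}-1\bigr)\,\ell .
\label{e:general}
\end{equation}
By Eq.~\eqref{e:gain}, the coefficient cannot be replaced by anything smaller than $2^{N-4}$.
It is therefore optimal up to a factor less than $64/27\simeq2.37$, for all $N$.

For flashing pumps we can give the exact optimum without restricting the amplitude.
Suppose that the period consists of $M$ strokes.
During a stroke the energies are constant and the barriers vary arbitrarily.
Between strokes the energies are changed with all links closed, which is equivalent to changing them instantaneously.
Then
\begin{equation}
|Q|\le M\,\bigl(2^{N-1}-1\bigr).
\label{e:flash}
\end{equation}
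For every $N$ and every even $M$, the right-hand side is the supremum of $Q$ on the doubled network.

\section{Examples}

\subsection{Doubling by an additional state}

Take four states with $\pi_1\simeq\pi_2\simeq1/2$ and $1\gg\pi_3\gg\pi_4$.
Raising $v_1$ by $\eta$ makes a probability $\eta/4$ move from state 1 to state 2.
With constant barriers, the net flow passes through each state at most once, and so it crosses at most three links.

With varying barriers, state 3 can act as a bucket that is repeatedly filled from 1 and emptied into 2.
State 4 can act as a smaller bucket that does both the filling and the emptying of 3.
The probability then follows the route $1\to4\to3\to4\to2$ and crosses four links.
Each further state doubles the length of the route, as each further disk does in the Tower of Hanoi.

Exponential growth does not require widely separated energies.
For the ladder $\pi_x\propto2^{-x}$ we have $q_x>1/2$ and $1/2<\pi_1\le2/3$, so that
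\begin{equation}
\calF(\ind_{\{1\}})=a_1\pi_1(1-\pi_1)\ge\frac29\Bigl(\frac32\Bigr)^{N-2}.
\end{equation}
For equal energies, in contrast, $\kappa_x=N/2$ and $\calF(\ind_B)=|B|(N-|B|)/(2N)$.

\subsection{Rings and single-link currents}

Consider a ring, such as the three-state model of Ref.~\cite{Nakagawa}, and let $Q$ be the mean number of revolutions per period.
In this example we label the states in their order along the ring, and put $\Lambda_x=\sum_{y\le x}\pi_y$.
At any speed and amplitude,
\begin{equation}
Q\le\int_0^\tau dt\,\max_x\dot\Lambda_x
\le\frac12\int_0^\tau dt\,\sqrt{\av{\dot v^2}_\eq-\av{\dot v}_\eq^2}
\le\frac{\ell}{4}.
\label{e:ring}
\end{equation}
The second integral is the thermodynamic length \cite{Crooks}.
For every closed path of the energies, the first bound is approached quasistatically with suitable barriers.
On a ring, therefore, finite speed gives no advantage.

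Now take a ring of $n\ge3$ states and attach one side state to each of them, so that $N=2n$.
The network still has a single cycle, and no state has more than three neighbors.
Its adiabatic gain is still at most $1/4$.
At finite speed, however, the number of revolutions has
\begin{equation}
\sup g\ge2^{\,n-5}.
\label{e:side}
\end{equation}

More generally, consider single-link currents on networks with $N\ge4$ states and no parallel links.
The supremum over all such pumps satisfies
\begin{equation}
2^{N-6}\le\sup g\le\frac43\cdot2^{N-6}.
\label{e:single}
\end{equation}

\section{Discussions}

We have extended the Fisher information formula for pumping to any speed and determined the maximum of its kernel.
The adiabatic limit can be far from optimal.
A protocol that is nearly optimal in Eq.~\eqref{e:gain} pumps about $2^{N-4}\ell$, while the same closed path with positive rates, traversed adiabatically, pumps at most $(N-1)\ell/4$.
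Read in the reciprocal direction, the result shows that periodic barriers allow an exponentially large static-force susceptibility, although for time-independent rates the susceptibility is limited linearly by the number of states \cite{OGH,OH}.

Several ingredients have precedents.
At fixed energies, Eq.~\eqref{e:flux} describes connected water tanks, for which the reachable levels have been studied \cite{HH,FR}.
Rank-weighted sums have been used to show that the total flux in such averaging dynamics is finite \cite{HT}, and related path lengths are bounded in Ref.~\cite{Chazelle}.
Those estimates depend on the weights of the dynamics.
Our Lyapunov functions are weighted versions of the Gini index, whose monotonicity is a familiar consequence of thermomajorization \cite{LK}.
What is new here is the choice of coefficients, which makes the bound exact for each $\pi$ and uniform over all $\pi$.
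Recursive doubling also occurs in switched-capacitor voltage multipliers \cite{Starzyk}, and in a construction of Ref.~\cite{OH} that doubles a sensitivity by duplicating the whole network.

Our bounds concern the transfer per period.
The protocols that approach them switch the barriers many times, and we have not optimized the transfer per unit time.
We have also not closed the gap of $64/27$ in Eq.~\eqref{e:general} or the gap of $4/3$ in Eq.~\eqref{e:single}.

\section{Appendix}

\subsection{Derivation of Eqs.~\eqref{e:pump} and \eqref{e:weak}}

Put $h_x(t)=e^{v_x(t)}r_x(\tau-t)$.
Equation~\eqref{e:FK} becomes
\begin{equation}
-\dot h_x=\sum_{e\ni x}b_ee^{v_x}
\bigl(h_ye^{-\varepsilon d^e_{xy}/2}-h_xe^{\varepsilon d^e_{xy}/2}\bigr),
\end{equation}
where $y$ is the other end of $e$.
At $\varepsilon=0$ the solution is $h=1$.
Since the Perron eigenvalue is simple, we may expand $h=1-\varepsilon\chi+O(\varepsilon^2)$.
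From $\rho^\varepsilon_t=\pi h/\av{h}_\eq$ we get $\phi=\chi-\av{\chi}_\eq$.
Thus $\phi$ is periodic, $\av{\phi}_\eq=0$, and
\begin{equation}
-\dot\phi_x=\sum_{e\ni x}b_ee^{v_x}\bigl(\phi_y-\phi_x+d^e_{xy}\bigr)-c(t),
\label{e:backward}
\end{equation}
with $c(t)$ independent of $x$.

Multiply Eq.~\eqref{e:backward} by $\pi_x$ and sum over $x$.
The two ends of each link cancel, which leaves
\begin{equation}
c=\av{\dot\phi}_\eq=-\sum_x\dot\pi_x\phi_x=\av{\dot\psi^\eq\phi}_\eq .
\end{equation}
For any real solution $p$ of the master equation, Eq.~\eqref{e:backward} also gives
\begin{equation}
\frac{d}{dt}\sum_xp_x\phi_x=-J+c(t)\sum_xp_x .
\label{e:dual}
\end{equation}
Integrating over one period in the periodic state proves Eq.~\eqref{e:pump}.
For a weak modulation, $\dot\psi^\eq=\eta(\dot w-\av{\dot w}_\eq)$, and $\pi$ and $\phi$ depend smoothly on $\eta$.
This proves Eq.~\eqref{e:weak}.

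At fixed energies, apply Eq.~\eqref{e:dual} to the signed solution whose levels at time $t$ are $u=f-\av{f}_\eq$.
Its total mass is zero, so it decays exponentially, and
\begin{equation}
I_t(f)=\int_t^\infty dt'\,J(t').
\label{e:future}
\end{equation}
The kernel is thus the total future transfer produced by the perturbation $f$.

\subsection{Derivation of Eq.~\eqref{e:static}}

Use Eq.~\eqref{e:future} with $f=\ind_B$ and constant barriers.
The integrated flux along $e$ is $(b_e/Z)(U_x-U_y)$, where $U=\int_t^\infty dt'\,u$.
It runs strictly downhill in $U$, and so it contains no directed cycle.
It can therefore be decomposed into flows along self-avoiding paths from $B$ to $B^c$.
Their total mass is the initial excess on $B$, namely $\pi(B)\pi(B^c)$.
Each path contains at most $N-1$ links and uses a given link at most once, which proves Eq.~\eqref{e:static}.

To pass to general $f$, write
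\begin{equation}
f=\min f+\int_{\min f}^{\max f}d\theta\,\ind_{\{f>\theta\}} .
\label{e:layer}
\end{equation}
Since $I$ is linear and vanishes on constants, and $\pi(B)\pi(B^c)\le1/4$, the two adiabatic bounds on $Q$ follow.

\subsection{Derivation of Eq.~\eqref{e:upper}}

We begin with a lemma.
For symmetric coefficients $K_{xy}\ge0$, define
\begin{equation}
G=\sum_{x<y}K_{xy}\,|p_x\pi_y-p_y\pi_x|
=\sum_{x<y}K_{xy}\,\pi_x\pi_y\,|u_x-u_y| .
\end{equation}
Suppose that, for all $x\ne y$,
\begin{equation}
(\pi_x+\pi_y)K_{xy}-\sum_{z\ne x,y}\pi_z\,|K_{xz}-K_{yz}|\ge1 .
\label{e:cond}
\end{equation}
Then, at fixed energies and for any real solution $p$,
\begin{equation}
\frac{dG}{dt}\le-\sum_e|j_e|
\qquad\text{for almost every }t .
\label{e:lemma}
\end{equation}

To prove this, order the states at time $t$ by decreasing level, breaking ties arbitrarily.
Put $\sigma_{xz}=1$ if $x$ precedes $z$, and $\sigma_{xz}=-1$ otherwise.
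The function $G$ is absolutely continuous in time.
For almost every $t$, each difference $p_x\pi_y-p_y\pi_x$ that vanishes also has zero derivative.
We may therefore differentiate with the signs held fixed:
\begin{equation}
\frac{dG}{dt}=\sum_x\lambda_x\dot p_x,
\qquad
\lambda_x=\sum_{z\ne x}\sigma_{xz}K_{xz}\pi_z .
\end{equation}
If $x$ immediately precedes $y$, then $\sigma_{xz}=\sigma_{yz}$ for all other $z$, and Eq.~\eqref{e:cond} gives
\begin{equation}
\lambda_x-\lambda_y=(\pi_x+\pi_y)K_{xy}
+\sum_{z\ne x,y}\sigma_{xz}\pi_z(K_{xz}-K_{yz})\ge1 .
\end{equation}
Hence $\lambda_x-\lambda_y\ge1$ whenever $x$ precedes $y$.
By Eq.~\eqref{e:flux}, every link carries its flux from the earlier state to the later one.
It therefore contributes at most $-|j_e|$ to $dG/dt$, and the lemma is proved.

We now choose $K_{xy}=\kappa_{\min(x,y)}$, for which $G=\calF(u)$.
The definitions give $a_{x-1}-a_x=q_xa_x=\kappa_x\pi_x$, and so
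\begin{equation}
\kappa_x\Pi_x=a_x=1+\sum_{x<z<N}\kappa_z\pi_z,
\qquad
\frac{\kappa_{x-1}}{\kappa_x}=\frac{\Pi_x+\pi_x}{\Pi_x+\pi_{x-1}}\le1 .
\label{e:rec}
\end{equation}
For $x<y$, the terms with $z<x$ in Eq.~\eqref{e:cond} vanish.
Its left-hand side equals
\begin{align}
&(\pi_x+\pi_y)\kappa_x-\sum_{x<z<y}\pi_z(\kappa_z-\kappa_x)-\sum_{z>y}\pi_z(\kappa_y-\kappa_x)
\nonumber\\
&\qquad=\kappa_x\Pi_x-\sum_{x<z<y}\kappa_z\pi_z-\sum_{z>y}\kappa_y\pi_z
=1+\sum_{z>y}\bigl(\kappa_{z-1}\pi_{z-1}-\kappa_y\pi_z\bigr).
\end{align}
This is at least $1$, because $\kappa_{z-1}\ge\kappa_y$ and $\pi_{z-1}\ge\pi_z$ for $z>y$.
The lemma yields
\begin{equation}
\int_t^\infty dt'\sum_e|j_e|\le\calF\bigl(u(t)\bigr).
\label{e:total}
\end{equation}
Combined with Eq.~\eqref{e:future} and $|J|\le\sum_e|j_e|$, this proves Eq.~\eqref{e:upper}.

We will also need a bound that is uniform in $\pi$.
The same monotonicity gives
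\begin{equation}
\frac{\calF(\ind_{\{x\}})}{\pi_x}
=\sum_{y<x}\kappa_y\pi_y+\sum_{y>x}\kappa_x\pi_y
\le\sum_{y<N}\kappa_y\pi_y=a_0-1,
\label{e:point}
\end{equation}
with equality for $x=N$.
Since $a_0\le2^{N-1}$ and $\calF$ is a seminorm, every solution at fixed energies satisfies
\begin{equation}
\int_t^\infty dt'\sum_e|j_e|\le\bigl(2^{N-1}-1\bigr)\sum_x|p_x(t)| .
\label{e:tail}
\end{equation}

\subsection{Derivation of Eq.~\eqref{e:sharp}}

An \emph{exchange} between two states equalizes their levels and conserves their total probability.
For a fixed finite sequence of exchanges, the final levels and the total probability moved are continuous functions of the initial levels.
We say that we can pass from $u$ to $u'$ while moving an amount $A$ if finite sequences of exchanges starting from $u$ approximate both $u'$ and $A$ arbitrarily well.
By continuity, such passages can be concatenated, and a limit of passages is again a passage.

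We prove two statements by downward induction on $x$.
In both, the states $1,\dots,x-1$ are left untouched.

\begin{itemize}
\item[(i)$_x$]
Suppose that $x,\dots,N$ have equal levels and that a probability $m$, of either sign, is added to $N$.
Then these states can be equalized again while moving $(a_{x-1}-1)|m|$.
\item[(ii)$_x$]
Suppose that $x<N$ and that $x+1,\dots,N$ have equal levels.
Then $x,\dots,N$ can be equalized while moving $a_x|m|$, where $m$ is the net probability lost by $x$.
\end{itemize}

Statement (i)$_N$ is trivial, since $a_{N-1}=1$.

Assume (i)$_{x+1}$.
To obtain (ii)$_x$, make an exchange between $x$ and $N$, apply (i)$_{x+1}$, and repeat.
A round in which $x$ loses $m_i$ moves $|m_i|+(a_x-1)|m_i|=a_x|m_i|$.
It multiplies the difference between the level of $x$ and the common level of $x+1,\dots,N$ by
\begin{equation}
1-\frac{\pi_N\,\Pi_x}{(\pi_x+\pi_N)\,\Pi_{x+1}}\in[0,1).
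\end{equation}
The difference thus tends to zero without changing sign.
All the $m_i$ have the same sign and sum to $m$, which proves (ii)$_x$.

To obtain (i)$_x$, apply (i)$_{x+1}$ and then (ii)$_x$.
In the second step, state $x$ receives $q_xm$.
The total moved is $(a_x-1+a_xq_x)|m|=(a_{x-1}-1)|m|$, which completes the induction.

Now let $u$ take only two values, and apply (ii)$_{N-1},\dots,$(ii)$_1$ in this order.
At step $x$, the common level of $x+1,\dots,N$ is the $\pi$-weighted mean of their initial levels.
In terms of the initial levels,
\begin{equation}
|m|=q_x\Bigl|\sum_{y>x}\pi_y(u_x-u_y)\Bigr|
=q_x\sum_{y>x}\pi_y|u_x-u_y| ,
\end{equation}
where the last equality holds because all nonzero terms have the same sign.
Since $a_xq_x=\kappa_x\pi_x$, we can equalize all the states while moving exactly $\calF(u)$.

Take $u=\ind_B-\pi(B)$ and a finite sequence that approximates this passage.
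On the doubled network, each exchange is approximated by opening a single link for a long but finite time.
Of the two available links we open the one whose weight is $+1$ in the direction of the flow, so that the transfer equals the probability moved.
We append an interval in which all links are open, and repeat the protocol periodically.

At the end of the first sequence of exchanges, $\sum_x|p_x|$ is as small as we wish.
By Eq.~\eqref{e:tail}, all later transfer is then as small as we wish.
Equation~\eqref{e:future} shows that $I_t(\ind_B)$, evaluated at the start of the sequence, is arbitrarily close to $\calF(\ind_B)$.
This proves Eq.~\eqref{e:sharp}.

\subsection{Derivation of Eq.~\eqref{e:gain}}

Write $B_x=B\cap\{x,\dots,N\}$ and $B^c_x=B^c\cap\{x,\dots,N\}$.
Then
\begin{equation}
\calF(\ind_B)=a_1\,\pi(B)\pi(B^c)
+\sum_{x=2}^{N-1}(\kappa_x-\kappa_{x-1})\,\pi(B_x)\,\pi(B^c_x).
\end{equation}
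One of the sets $B_x$ and $B^c_x$ omits $x$, so $\pi(B_x)\pi(B^c_x)\le\Pi_x\Pi_{x+1}$.
Equation~\eqref{e:rec} gives $\kappa_x-\kappa_{x-1}\le\kappa_xq_{x-1}$.
Moreover, $q_{x-1}\Pi_x=q_{x-1}(1-q_{x-1})\Pi_{x-1}\le1/4$.
The term with index $x$ is therefore at most
\begin{equation}
a_x(1-q_x)\,q_{x-1}\Pi_x
\le\tfrac14\,a_x(1-q_x)
=\tfrac14(2a_x-a_{x-1})
\le\tfrac14\,2^{x-2}(2a_x-a_{x-1}).
\end{equation}
The last expression telescopes, and its sum is $(2^{N-2}-a_1)/4$.
Adding the first term, which is at most $a_1/4$, we find $\calF(\ind_B)\le2^{N-4}$.

This value is approached with $B=\{1\}$, $\pi_1=1/2$, and $\pi_{x+1}/\pi_x\to0$ for $x\ge2$.
Indeed, $a_1\to2^{N-2}$ in this limit.

By Eq.~\eqref{e:layer} and the triangle inequality, $\calF(f)\le2^{N-4}\osc f$.
Equations~\eqref{e:weak} and \eqref{e:upper} then give $|g|\le2^{N-4}$.

For the converse, use the following period on the doubled network.
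With all links closed, raise $w$ from $0$ to $\ind_B$, finishing at time $t_1$.
Run the barrier protocol constructed in the previous subsection.
With all links closed, lower $w$ back to $0$, finishing at time $t_2$.
Run the same barrier protocol with the two links of each pair interchanged.
Since $I_t$ is constant while all links are closed and $\ell=2\eta$, Eq.~\eqref{e:weak} gives
\begin{equation}
g=\tfrac12\bigl[I_{t_1}(\ind_B)-I_{t_2}(\ind_B)\bigr].
\label{e:two}
\end{equation}
By Eqs.~\eqref{e:future} and \eqref{e:tail}, the two kernels are arbitrarily close to $\calF(\ind_B)$ and $-\calF(\ind_B)$.
Hence $\sup g=2^{N-4}$.

\subsection{Derivation of Eq.~\eqref{e:general}}

We need coefficients whose variation with the energies can be controlled far from equilibrium.
We take
\begin{equation}
K_{xy}=\sum_{S\ni x,y}\frac1{\pi(S)},
\end{equation}
where $S$ runs over sets of states.

To check Eq.~\eqref{e:cond}, let $T$ run over the sets containing neither $x$ nor $y$, and put $P=\pi(T)$.
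Then
\begin{align}
(\pi_x+\pi_y)K_{xy}&=1+\sum_{T\ne\emptyset}\frac{\pi_x+\pi_y}{P+\pi_x+\pi_y},
\\
\sum_{z\ne x,y}\pi_z|K_{xz}-K_{yz}|&=\sum_{T\ne\emptyset}\frac{P\,|\pi_x-\pi_y|}{(P+\pi_x)(P+\pi_y)} .
\end{align}
Because $(P+\pi_x)(P+\pi_y)\ge P(P+\pi_x+\pi_y)$, each term of the second sum is at most the corresponding term of the first.
Thus Eq.~\eqref{e:cond} holds.

We evaluate $G$ in the periodic state and differentiate with the signs held fixed, as before.
The change of $p$ contributes at most $-\sum_e|j_e|$.
To find the contribution of the energies, let $\hat p$ and $\hat\pi$ denote $p$ and $\pi$ conditioned on $S$.
We have
\begin{equation}
G=\sum_{|S|\ge2}p(S)\sum_{y\in S}\hat\pi_y\,\zeta_y,
\qquad
\zeta_y=\sum_{x\in S,\;x\ne y}\sigma_{xy}\,\hat p_x .
\end{equation}
The change of the energies therefore contributes $-\sum_Sp(S)\operatorname{Cov}_{\hat\pi}(\zeta,\dot v)$.

We claim that each covariance is at most $(8/27)\osc\dot v$ in absolute value.
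Divide $[0,1]$ into consecutive intervals of lengths $\hat p_y$, in order of increasing level.
Let $\xi$ be a random point with density $\hat\pi_y/\hat p_y$ on the interval of $y$.
This density is nonincreasing, and $\zeta_y$ is the conditional mean of $1-2\xi$ on that interval.
With $\bar\xi=\mathbb E\,\xi$, Jensen's inequality gives
\begin{equation}
|\operatorname{Cov}_{\hat\pi}(\zeta,\dot v)|
\le\tfrac12\osc\dot v\;\mathbb E_{\hat\pi}\bigl|\zeta-\mathbb E_{\hat\pi}\zeta\bigr|
\le2\osc\dot v\;\mathbb E(\xi-\bar\xi)_+ .
\end{equation}

A nonincreasing step density on $[0,1]$ is a mixture of uniform densities on intervals $[0,z]$.
We may thus write $\xi=XY$, where $X$ is uniform on $[0,1]$ and $Y\in[0,1]$ is independent of $X$, with $\mathbb EY=2\bar\xi$.
The function $z\mapsto\mathbb E(Xz-\bar\xi)_+$ is convex, vanishes at $z=0$, and equals $(1-\bar\xi)^2/2$ at $z=1$.
Therefore
\begin{equation}
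\mathbb E(\xi-\bar\xi)_+\le\bar\xi(1-\bar\xi)^2\le\frac4{27},
\end{equation}
which proves the claim.

Each state belongs to $2^{N-1}-1$ sets with at least two elements, so $\sum_{|S|\ge2}p(S)=2^{N-1}-1$.
We arrive at
\begin{equation}
\frac{dG}{dt}\le-\sum_e|j_e|+\frac8{27}\bigl(2^{N-1}-1\bigr)\osc\dot v .
\end{equation}
Since $G$ is periodic, integration over one period gives Eq.~\eqref{e:general}.

\subsection{Derivation of Eq.~\eqref{e:flash}}

The upper bound is Eq.~\eqref{e:tail} applied to each stroke.

For sharpness, let the strokes alternate between $\pi_x\propto\gamma^x$ and $\pi_x\propto\gamma^{-x}$, with $\gamma$ small.
The most probable state of each stroke is then the least probable state of the next.
Consider a stroke of the first kind, the other being its mirror image.

If the stroke starts with all the probability in state $N$, the levels take only two values.
By Eq.~\eqref{e:point} and the construction used for Eq.~\eqref{e:sharp}, we can transfer $a_0-1$, up to an arbitrarily small error, and end arbitrarily close to $\pi$.
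We then open all links for long enough that any initial distribution ends within $\gamma$ of $\pi$ in the $\ell^1$ norm.
By Eq.~\eqref{e:tail} applied to $p-\pi$, this changes the transfer by an arbitrarily small amount.

In the periodic state, each stroke now starts within $O(\gamma)$ of the distribution for which it was designed.
The transfer is linear in the initial distribution, and Eq.~\eqref{e:tail} is uniform in $\pi$.
The resulting error is therefore $O(\gamma)$.
As $\gamma\to0$ we have $a_0\to2^{N-1}$, which proves sharpness.

\subsection{Derivation of Eq.~\eqref{e:ring}}

Let $j_x$ be the flux from $x$ to $x+1$, with indices taken modulo $N$, and define
\begin{equation}
Y_x(t)=\Lambda_x(t)-\sum_{y\le x}p_y(t)+\int_0^tdt'\,j_N(t').
\end{equation}
Then $\dot Y_x=\dot\Lambda_x+j_x$ and $Y_{x-1}-Y_x=p_x-\pi_x$.
Equation~\eqref{e:flux} becomes
\begin{equation}
j_x=\frac{b_x}{Z}\left(\frac{Y_{x-1}-Y_x}{\pi_x}+\frac{Y_{x+1}-Y_x}{\pi_{x+1}}\right).
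\end{equation}
At an index where $Y_x$ is maximal, $j_x\le0$.
Thus $\frac{d}{dt}\max_xY_x\le\max_x\dot\Lambda_x$ almost everywhere.
Every $Y_x$ increases by $Q$ in one period, which proves the first inequality.
The others follow from $\dot\Lambda_x\le\frac12\sum_y|\dot\pi_y|=\frac12\av{|\dot v-\av{\dot v}_\eq|}_\eq$ and the fact that a standard deviation is at most half the range.

To approach the first bound, divide the energy path into short pieces.
On each piece, change the energies with all links closed.
Then let the system equilibrate with only one link closed, namely the link $x$ with the largest increment $\Delta\Lambda_x$.
In equilibrium all the $Y_y$ coincide, so each of them has increased by $\max_x\Delta\Lambda_x$.
As the division is refined, the sum of these increments tends to the first integral in Eq.~\eqref{e:ring}.

\subsection{Derivation of Eqs.~\eqref{e:side} and \eqref{e:single}}

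Divide the states into $n$ working states and some auxiliary states, each of the latter having equilibrium probability $\gamma$.
On the working states, choose $\pi$, $B$ and a finite sequence of exchanges that nearly equalizes $\ind_B-\pi(B)$ while moving nearly $2^{n-4}$.

Replace each exchange by an equalization along a path whose interior states are auxiliary.
The levels remain in $[-1,1]$, so each auxiliary state holds at most $\gamma$ in absolute value.
As $\gamma\to0$, the amount crossing each link of the path therefore tends to the amount moved in the original exchange.
By Eq.~\eqref{e:tail}, the transfer after the sequence is again negligible.
We use this construction in both halves of the protocol leading to Eq.~\eqref{e:two}, with different paths in the two halves.

For Eq.~\eqref{e:side}, the side states are working and the ring states are auxiliary.
We route every flow in the positive direction around the ring in the first half, and in the negative direction in the second.
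For each exchange, exactly one of the two arcs contains the link on which revolutions are counted.
Hence $I_{t_1}-I_{t_2}$ tends to the total amount moved, and $g$ comes arbitrarily close to $2^{n-5}$.

For the lower bound in Eq.~\eqref{e:single}, take the complete network and let the two ends $z,z'$ of the counted link be auxiliary, so that $n=N-2$.
We route each flow as $x\to z\to z'\to y$ in the first half and as $x\to z'\to z\to y$ in the second.
Then $g$ comes arbitrarily close to $2^{n-4}=2^{N-6}$.

For the upper bound, note that adding $\omega_y-\omega_x$ to every $d^e_{xy}$ leaves $Q$ unchanged in the periodic state.
Choose $\omega_z=1/3$, $\omega_{z'}=-1/3$, and $\omega=0$ elsewhere.
In the absence of parallel links, all the new weights have absolute value at most $1/3$.
Equation~\eqref{e:gain} then gives $g\le2^{N-4}/3$.

\end{document}
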